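\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Prod}{\mathcal{P}}
\newcommand{\Long}{\mathcal{L}}
\newcommand{\TRS}{\mathcal{T}}
\newcommand{\MeshSet}[2]{\textsc{MeshSet}(#1,#2)}
\newcommand{\RewritingSet}[2]{\textsc{RewritingSet}(#1,#2)}
\newcommand{\Split}[2]{\textsc{Split}(#1,#2)}
\newcommand{\atom}[2]{\langle #1,#2\rangle}
\newcommand{\rew}{\trianglerighteq}

\begin{document}

\title{On the size of normal-order reduction grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bendkowski constructed unambiguous regular tree grammars $R_n$ generating the
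$SK$-terms that normalize in exactly $n$ normal-order steps, and bounded their
number of productions $|R_n|$ by a non-elementary function. We prove that
$|R_n|=\lambda^{n+o(n)}$ for a constant $\lambda$ satisfying
$256/27\le\lambda\le 17$. Exponential size is optimal: every regular tree
grammar for the same language, ambiguous or not, has $2^{\Omega(n)}$
productions. Finally, we give an algorithm producing unambiguous reduction
grammars of size $2^{O(n)}$ for every finite left-linear term rewriting system.
\end{abstract}

\maketitle

\section{Introduction}

Combinatory logic has two rewriting rules and no bound variables, and yet it
is undecidable whether a term has a normal form. By the standardization
theorem~\cite{curry-feys}, a normal form, if there is one, is reached by
normal-order reduction. The normalizing terms are therefore partitioned into
the classes $L_0,L_1,\ldots$, where $L_n$ consists of the terms that need
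exactly $n$ normal-order steps.

Bendkowski~\cite{B17} discovered that each class is a regular tree language. His
algorithm builds an unambiguous grammar $R_n$ for $L_n$, from which the generating
function of $L_n$ can be read off. With these grammars, Bendkowski, Grygiel and
Zaionc~\cite{BGZ} showed that the lower asymptotic density of normalizing terms
is at least $34\%$. A similar hierarchy was later built for a calculus of
explicit substitutions in~\cite{B19}, where extensions to other rewriting
systems are also discussed.

The cost of this method depends on the number $|R_n|$ of productions. The
bound proved in~\cite{B17}, the only one known to us, is primitive recursive and
grows like a tower of exponentials of height linear in $n$. The values computed
there,
\[ 5,\ 12,\ 75,\ 625,\ 5673,\ 53164,\ 508199, \]
led to the conjecture that the true growth is far slower, and the problem of
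estimating it was left open.

In this paper we settle the exponential order of growth. For all $n$ we prove that
\[ \frac{1}{3n+1}\binom{4n}{n}\ \le\ |R_n|\ <\ 8\cdot 17^n, \]
and we show that $|R_n|^{1/n}$ converges (Theorem~\ref{th:growth}). No other
construction can avoid exponential growth, since every regular tree grammar for
$L_n$ has $\Omega(1.32^n)$ productions (Theorem~\ref{th:optimal}). Moreover,
unambiguous grammars of size $2^{O(n)}$ exist for every finite left-linear
rewriting system, and in particular for every finite basis of combinators
(Theorem~\ref{th:general}). In that generality, regularity alone follows from
known closure properties of tree transducers~\cite{Engelfriet};
see~\cite{FJSV} for related results on one-pass strategies. Our contribution is
the size bound.

The paper is organized as follows. Sections~\ref{sec:terms}
and~\ref{sec:grammars} fix the notation. In Section~\ref{sec:algorithms} we
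recall the construction of $R_n$ and present the algorithm for left-linear
systems. Sections~\ref{sec:shapes}--\ref{sec:growth} treat the growth of $|R_n|$,
Section~\ref{sec:general} analyses the new algorithm, and
Section~\ref{sec:optimal} proves optimality. In Section~\ref{sec:applications} we
apply the results to deterministic automata.

\subsection{Combinatory logic and term rewriting}\label{sec:terms}
Terms of combinatory logic are built from $S$ and $K$ by application, which
associates to the left. The rules are $Kxy\to x$ and $Sxyz\to xz(yz)$. The
letter $X$ stands for $S$ or $K$. A \emph{normal-order step}, written $\to_w$,
contracts the leftmost outermost redex.

More generally, let $\TRS$ be a finite term rewriting system over a finite
signature. As usual, in a rule $l\to r$ the term $l$ is not a variable and
contains all variables of $r$. The system is \emph{left-linear} if no variable
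occurs twice in a left-hand side. A normal-order step contracts the leftmost
outermost redex, using the first matching rule in some fixed order. We write
$L_n(\TRS)$ for the set of ground terms reaching a normal form in exactly $n$
such steps, and $L_n$ in the case of $S$ and $K$.

\subsection{Regular tree grammars}\label{sec:grammars}
A production of a regular tree grammar rewrites a non-terminal to a tree over
terminals and non-terminals (see~\cite{tata}). A grammar is \emph{unambiguous} if
no term has two derivation trees.

The grammars of~\cite{B17} use non-terminals $R_0,R_1,\ldots$ and a non-terminal
$\C$ generating all terms. We identify $R_n$ with the set of right-hand sides of
its productions. These are \emph{trees} of the form
\[ \alpha ::= \C \mid R_i \mid X\alpha_1\ldots\alpha_m \qquad (i,m\ge 0). \]
A tree $X\alpha_1\ldots\alpha_m$ has \emph{head} $X$ and \emph{length} $m$. It is
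\emph{complex} if $m\ge1$. It is \emph{long} if $X=K$ and $m\ge2$, or $X=S$ and
$m\ge3$. Two trees are \emph{similar} if they have the same head and length. The
\emph{size} of a tree is its number of applications.

\section{Algorithms}\label{sec:algorithms}

\subsection{The grammars $R_n$}\label{sec:Rn}
All definitions in this subsection come from~\cite[Sections 2 and 3.2]{B17}. Let
$\rew$ be the least relation on trees such that:
\begin{enumerate}[(i)]
\item $\C\rew\beta$ for every $\beta$, and $R_k\rew R_k$;
\item $R_k\rew\beta$ if $\delta\rew\beta$ for some $\delta\in R_k$;
\item $X\alpha_1\ldots\alpha_m\rew X\beta_1\ldots\beta_m$ if
      $\alpha_i\rew\beta_i$ for all $i$.
\end{enumerate}
Let $\alpha\wedge\beta$ be $\{\beta\}$ if $\alpha\rew\beta$, otherwise
$\{\alpha\}$ if $\beta\rew\alpha$, and otherwise $\MeshSet{\alpha}{\beta}$. Here,
for complex $\beta=X\beta_1\ldots\beta_m$,
\begin{align*}
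\MeshSet{X\alpha_1\ldots\alpha_m}{\beta}
  &=\{X\gamma_1\ldots\gamma_m : \gamma_i\in\alpha_i\wedge\beta_i\},\\
\MeshSet{R_k}{\beta}&=\textstyle\bigcup_{\delta\in R_k}\MeshSet{\delta}{\beta}.
\end{align*}
The set $\MeshSet{\beta}{R_k}$ is defined symmetrically, and all other mesh sets
are empty. Rewriting sets, whose elements we write as pairs, are given by
$\RewritingSet{\alpha}{X}=\emptyset$ and
\begin{align*}
\RewritingSet{\alpha}{\C}&=\{(\C,\alpha)\},\\
\RewritingSet{\alpha}{X\beta_1\ldots\beta_m}
  &=\{(X\beta_1\ldots\beta_{m-1},\gamma):\gamma\in\alpha\wedge\beta_m\}
  \qquad(m\ge1),\\
\RewritingSet{\alpha}{R_k}
  &=\textstyle\bigcup_{\delta\in R_k}\RewritingSet{\alpha}{\delta}.
\end{align*}
The \emph{$K$-expansion} and the \emph{$S$-expansions} of
$X\alpha_1\ldots\alpha_m$ \emph{at position $j$} are, respectively,
\begin{align}
&K(X\alpha_1\ldots\alpha_{j-1})\,\C\,\alpha_j\ldots\alpha_m
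  &&(1\le j\le m),\label{eq:K}\\
&S(X\alpha_1\ldots\alpha_{j-2})\,\varphi\,\psi\,\alpha_{j+1}\ldots\alpha_m
  &&(2\le j\le m),\label{eq:S}
\end{align}
where $(\varphi,\psi)\in\RewritingSet{\alpha_{j-1}}{\alpha_j}$. Both have length
$m-j+3$.

Finally, $R_0=\{S,K,SR_0,KR_0,SR_0R_0\}$. For $n\ge1$, the set $R_n$ consists of
$SR_n$, $KR_n$, the trees $SR_iR_{n-i}$ for $0\le i\le n$, the tree
$KR_{n-1}\C$, and all expansions of members of $R_{n-1}$. It is proved
in~\cite{B17} that these recursions terminate and that $R_n$ generates $L_n$
unambiguously.

\subsection{Probes}\label{sec:probes}
Now fix a finite left-linear system $\TRS$. Let $\kappa$ be the largest arity
in its signature, and let $h\ge1$ bound the number of nodes of every left-hand
side. The \emph{profile} of a ground term $x$ consists of the part of $x$ at
depth less than $h$, together with one bit saying whether $x$ is a normal form.
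There are finitely many profiles. By left-linearity, the profile of $x$ tells
which rules match at its root. Hence a symbol $f$ and the profiles of
$x_1,\ldots,x_k$ determine:
\begin{enumerate}[(P1)]
\item the profile of $x=f(x_1,\ldots,x_k)$;
\item if $x$ is reducible, whether its normal-order step takes place at the root
(and by which rule), or else is the normal-order step of an argument (and of
which one).
\end{enumerate}

Let $x\cdot j$ be the $j$th argument of $x$, and let $x\cdot s$ be its
normal-order reduct. This extends to a partial action $x\cdot u$ of words
$u\in\{1,\ldots,\kappa,s\}^*$. A \emph{probe} $p$ assigns a profile $p(u)$ to each
word $u$ of a finite, non-empty, prefix-closed set, called its domain. A term
$x$ \emph{satisfies} $p$ if, for every $u$ in the domain, $x\cdot u$ is defined
and has profile $p(u)$. The empty word $\varepsilon$ has \emph{weight} $0$, a word
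ending in $s$ has weight $h$, and every other word has weight $1$. The weight of a
probe is the total weight of its domain.

A probe records what a context learns about a subterm, much as a crossing
sequence does for a machine~\cite{Hennie}. All copies of a duplicated subterm
will share one probe, which is what keeps the grammar small.

\subsection{Productions}\label{sec:productions}
Given a probe $p$ and a symbol $f$ of arity $k$, the procedure
$\textsc{Test}(p,f)$ below checks whether $f(x_1,\ldots,x_k)$ satisfies $p$, by
asking questions about the unknown terms $x_i$.

An \emph{atom} $\atom{i}{u}$ is a name for $x_i\cdot u$. An \emph{expression} is a
term over the signature, with atoms as additional constants. When an atom is
introduced for the first time, the procedure asks for its profile. By (P1), it
then knows the profile of every subexpression.

The procedure starts with
$e_\varepsilon=f(\atom{1}{\varepsilon},\ldots,\atom{k}{\varepsilon})$. It runs
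through the domain of $p$ in length-lexicographic order and computes for each word
$u$ an expression $e_u$, as follows.
\begin{enumerate}[(T1)]
\item If $e_u$ is an atom $\atom{i}{v}$, then $e_{uj}=\atom{i}{vj}$. Otherwise
$e_{uj}$ is the $j$th argument of $e_u$.
\item To obtain $e_{us}$, descend from the root of $e_u$ as directed by (P2).
\begin{enumerate}[(a)]
\item If an atom $\atom{i}{v}$ is reached, replace this occurrence by
$\atom{i}{vs}$.
\item Otherwise the descent stops at a subexpression to which a rule $l\to r$ is
to be applied. While an atom $\atom{i}{v}$ lies at a position where $l$ has a
function symbol $g$, of arity $a$ say, replace this occurrence by
$g(\atom{i}{v1},\ldots,\atom{i}{va})$. The subexpression is now an instance of
$l$. Replace it by the corresponding instance of $r$.
\end{enumerate}
\end{enumerate}
The procedure rejects if the profile of some $e_u$ differs from $p(u)$, or shows
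that a required argument or reduct does not exist. Otherwise it accepts and
outputs $(p_1,\ldots,p_k)$, where $p_i$ maps $v$ to the answer received for
$\atom{i}{v}$. Each new atom extends an earlier one by a letter, so every $p_i$ is
a probe.

\begin{example}
Let $f$ be application, and let the answers show that $x_1$ has head $S$ and
length two. Computing $e_s$ introduces the atoms $\atom{1}{1}$, $\atom{1}{2}$,
$\atom{1}{11}$ and $\atom{1}{12}$, and gives
\[ e_s=\atom{1}{12}\,\atom{2}{\varepsilon}\,
   \bigl(\atom{1}{2}\,\atom{2}{\varepsilon}\bigr). \]
Later questions about either copy of $x_2$ are recorded in the same probe $p_2$.
\end{example}

The non-terminals of the grammar $G_n$ are an axiom and the probes of weight at
most $hn$. For every such probe $p$, every symbol $f$, and every sequence of
answers on which $\textsc{Test}(p,f)$ accepts, $G_n$ has the production
$p\to f(p_1,\ldots,p_k)$ given by the output. We check in Lemma~\ref{lem:weight}
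that the $p_i$ are non-terminals. Call a probe \emph{initial} if its domain is
$\{\varepsilon,s,\ldots,s^n\}$ and it assigns to $s^n$ the profile of a normal
form. The axiom receives the right-hand sides of all initial probes.

\section{Analysis}

\subsection{Shapes}\label{sec:shapes}
To bound $|R_n|$ we forget the indices of non-terminals and keep track of how
many reduction steps have been made explicit. The \emph{shape} $\bar\alpha$ of a
tree $\alpha$ arises by replacing every $R_i$ with a single symbol $R$. Let
$\iota(\alpha)$ be the sum of the erased indices, over all occurrences. For a shape
$\sigma$, let $\ell(\sigma)$ be the number of occurrences of $\C$ and $R$ in it.
The terminology of Section~\ref{sec:grammars} applies to shapes as well.

A \emph{family} is a multiset of shapes, or of pairs of shapes, in which each
member carries a non-negative integer \emph{cost}. We define families $\Prod$,
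$\Long$, $\sigma\sqcap\tau$ and $\Split{\sigma}{\tau}$ by simultaneous induction.
Every finite derivation by the rules below contributes one member. Unless stated
otherwise, its cost is the sum of the costs of the members used to form it.
\begin{enumerate}[(F1)]
\item $\Prod$ consists of $S$, $K$, $SR$, $KR$, $SRR$, at cost $0$, and of the
members of $\Long$.
\item $\Long$ consists of $KR\,\C$, at cost $1$, and of the expansions
\eqref{eq:K} and~\eqref{eq:S} of members of $\Prod$, with \textsc{Split} in place of
\textsc{RewritingSet}. An expansion adds $1$ to the cost.
\item $\C\sqcap\tau=\tau\sqcap\C=\{\tau\}$ and $R\sqcap R=\{R\}$.
If $\sigma=X\sigma_1\ldots\sigma_m$ and $\tau=X\tau_1\ldots\tau_m$ with $m\ge0$,
then $\sigma\sqcap\tau$ consists of the shapes $X\theta_1\ldots\theta_m$ with
$\theta_i\in\sigma_i\sqcap\tau_i$. If $\tau$ begins with a combinator, then
$R\sqcap\tau=\tau\sqcap R$ is the union of $\pi\sqcap\tau$ over the members
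$\pi\in\Prod$ similar to $\tau$. In the remaining cases $\sigma\sqcap\tau$ is
empty.
\item $\Split{\sigma}{\tau}$ is defined like \textsc{RewritingSet}, with $\sqcap$
in place of $\wedge$. In particular, $\Split{\sigma}{R}$ is the union of
$\Split{\sigma}{\pi}$ over $\pi\in\Prod$.
\end{enumerate}
The operation $\sqcap$ is symmetric. Every member of $\Long$ is long and has
positive cost. The first component of a pair in $\Split{\sigma}{\tau}$ is never
$R$.

\begin{lemma}\label{lem:simulation}
If $\alpha\in R_n$, then $\bar\alpha$ occurs in $\Prod$ at cost at most
$n-\iota(\alpha)$.
\end{lemma}

\begin{proof}
Induction over $n$, the case $n=0$ being clear. Let $n\ge1$. The induction
hypothesis implies that productions of $R_0,\ldots,R_{n-1}$ contain only indices
less than $n$. For trees $\alpha,\beta$ with all indices less than $n$, we claim:
\begin{enumerate}[(a)]
\item if $\alpha\rew\beta$, then $\bar\beta$ occurs in
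$\bar\alpha\sqcap\bar\beta$ at cost at most $\iota(\alpha)$;
\item if $\gamma$ belongs to $\alpha\wedge\beta$ or to $\MeshSet{\alpha}{\beta}$,
then $\bar\gamma$ occurs in $\bar\alpha\sqcap\bar\beta$ at cost at most
$\iota(\alpha)+\iota(\beta)-\iota(\gamma)$;
\item if $(\varphi,\psi)\in\RewritingSet{\alpha}{\beta}$, then
$(\bar\varphi,\bar\psi)$ occurs in $\Split{\bar\alpha}{\bar\beta}$ at cost at most
$\iota(\alpha)+\iota(\beta)-\iota(\varphi)-\iota(\psi)$.
\end{enumerate}
We prove these in turn, each by induction along the defining recursion.

In (a), the cases $\alpha=\C$ and $\alpha=\beta=R_k$ cost nothing. In (b), the
cases $\alpha\rew\beta$ and $\beta\rew\alpha$ of $\wedge$ follow from (a). In both
claims, for similar trees we add the inequalities for the arguments. In (c), the
case $\beta=\C$ costs nothing, and the case of complex $\beta$ follows from (b).

The only remaining step, in all three claims, replaces $R_k$ by a production
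$\delta\in R_k$. In (a) and (b), $\delta$ is then similar to the other tree. Since
$k<n$, the shape $\bar\delta$ occurs in $\Prod$ at cost at most $k-\iota(\delta)$.
Adding this cost to the bound for $\delta$ replaces the summand $\iota(\delta)$ by
$k=\iota(R_k)$, as required.

Now consider $R_n$. The lemma is immediate for $XR_n$, $SR_iR_{n-i}$ and
$KR_{n-1}\C$. Let $\alpha'$ be an expansion of $\alpha\in R_{n-1}$. By
\eqref{eq:K} or by (c), the shape of $\alpha'$ arises from $\bar\alpha$ at an
additional cost of at most $1+\iota(\alpha)-\iota(\alpha')$. Its total cost is
thus at most $n-\iota(\alpha')$.
\end{proof}

\subsection{Upper bound}\label{sec:upper}
We count members of families with weights, in the manner of Kraft's inequality.
Throughout this subsection,
\[ z=\frac1{17},\qquad w=\sum_{i\ge0}z^i=\frac{17}{16}. \]
The \emph{mass} of a shape $\sigma$ of cost $c$ is $z^cw^{\ell(\sigma)}$. For a
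pair we add the values of $\ell$ on its components. We write $\|\mathcal F\|_d$
for the total mass of the members of $\mathcal F$ of cost at most $d$. Consider the
following statement, which implies the same statement for smaller $d$.

\begin{quote}
$H(d)$: We have $\|\Long\|_d\le 9/4$. Moreover, the members of $\Long$ of cost at
most $d$ with any given head and length have total mass at most $1$.
\end{quote}

Put $M(R)=5$, and $M(\tau)=1$ for every other shape $\tau$.

\begin{lemma}\label{lem:mesh}
If $H(d)$ holds, then for all shapes $\sigma,\tau$,
\[ \|\sigma\sqcap\tau\|_d\le w^{\ell(\sigma)+\ell(\tau)},\qquad
   \|R\sqcap\tau\|_d\le w^{\ell(\tau)},\qquad
   \|\Split{\sigma}{\tau}\|_d\le M(\tau)\,w^{\ell(\sigma)+\ell(\tau)}. \]
\end{lemma}

\begin{proof}
We prove the first two inequalities together, by induction over $d$ and then over
the total size of the two arguments. Both are immediate if an argument is $\C$ or if
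both arguments are $R$. If both arguments begin with a combinator, the first
inequality is trivial or follows by multiplying the bounds for the families
$\sigma_i\sqcap\tau_i$. If an argument is $R$, it follows from the second. It
remains to bound $R\sqcap\tau$ for $\tau=X\tau_1\ldots\tau_m$.
\begin{enumerate}[(i)]
\item Suppose that $\tau$ is not long. The only member of $\Prod$ similar to $\tau$
is $XR\ldots R$, of cost $0$. Hence
$\|R\sqcap\tau\|_d\le\prod_i\|R\sqcap\tau_i\|_d\le w^{\ell(\tau)}$.
\item Suppose that $\tau$ is long. Each $\pi\in\Prod$ similar to $\tau$ lies in
$\Long$ and has cost $c(\pi)\ge1$. For $d=0$ there is nothing to count. Otherwise,
summing over those $\pi$ with $c(\pi)\le d$ and using $H(d)$, we get
\[ \|R\sqcap\tau\|_d\le\sum_\pi z^{c(\pi)}\|\pi\sqcap\tau\|_{d-1}
   \le w^{\ell(\tau)}\sum_\pi z^{c(\pi)}w^{\ell(\pi)}\le w^{\ell(\tau)}. \]
\end{enumerate}

The third inequality is immediate for $\tau\in\{\C,S,K\}$, and follows from the
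first for complex $\tau$. Let $\tau=R$. By the second inequality, the members $SR$,
$KR$ and $SRR$ of $\Prod$ contribute at most $w^{\ell(\sigma)}$, $w^{\ell(\sigma)}$
and $w^{\ell(\sigma)+1}$. By the case of complex $\tau$, the members of $\Long$
contribute at most $\frac94w^{\ell(\sigma)}$ in total. Finally,
$2+w+\frac94=\frac{85}{16}=5w$.
\end{proof}

\begin{lemma}\label{lem:mass}
The statement $H(d)$ holds for every $d\ge0$.
\end{lemma}

\begin{proof}
No member of $\Long$ has cost $0$, so $H(0)$ holds. Assume $H(d)$. In this proof
we allow only those $S$-expansions whose pair $(\varphi,\psi)$ has cost at most
$d$. This suffices to derive all members of $\Long$ of cost at most $d+1$.

Define weights $\mu(\tau)$ and $\nu(\tau)$ by
\[ \mu(R)=1.2,\quad \nu(R)=2.1,\qquad
   \mu(\tau)=1.12,\quad \nu(\tau)=1.3\quad\text{for }\tau\ne R. \]
For every $\tau$ they satisfy
\begin{equation}\label{eq:certificate}
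0.091\,\nu(\tau)\le\mu(\tau)-1,\qquad
0.091\,\nu(\tau)+0.18\,M(\tau)\le\nu(\tau)-1.
\end{equation}
Indeed, the left-hand sides are $0.1911$ and $1.0911$ for $\tau=R$, and $0.1183$
and $0.2983$ otherwise. For a complex shape $\sigma=X\sigma_1\ldots\sigma_m$ put
\[ P_j=\prod_{i=j+1}^m\nu(\sigma_i),\qquad
   V(\sigma)=w^{\ell(\sigma)}\mu(\sigma_1)P_1. \]
We claim that
\begin{equation}\label{eq:potential}
w^{\ell(\sigma)}+\sum_{\sigma'}z^{c(\sigma')}V(\sigma')\le V(\sigma),
\end{equation}
where $\sigma'$ ranges over the expansions of $\sigma$ and $c(\sigma')$ is the
cost that the expansion adds.

The first two arguments of an expansion are never $R$, so they contribute the
factor $1.12\cdot1.3=1.456$ to $V(\sigma')$. The $K$-expansion at $j$ has one more
occurrence of $\C$ than $\sigma$. Its term in~\eqref{eq:potential} is therefore
\[ 1.456\,zw\,\nu(\sigma_j)P_j\,w^{\ell(\sigma)}
   =0.091\,\nu(\sigma_j)P_j\,w^{\ell(\sigma)}. \]
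In an $S$-expansion at $j$, the third argument contributes a factor of at most
$2.1$. By Lemma~\ref{lem:mesh}, the terms of all $S$-expansions at $j$ add up to at
most
\[ 1.456\cdot2.1\,z\,M(\sigma_j)P_j\,w^{\ell(\sigma)}
   \le0.18\,M(\sigma_j)P_j\,w^{\ell(\sigma)}. \]
There is no $S$-expansion at $1$. By~\eqref{eq:certificate}, the left-hand side
of~\eqref{eq:potential}, divided by $w^{\ell(\sigma)}$, is at most
\[ 1+(\mu(\sigma_1)-1)P_1+\sum_{j=2}^m(\nu(\sigma_j)-1)P_j=\mu(\sigma_1)P_1. \]
Here the sum telescopes, since $\nu(\sigma_j)P_j=P_{j-1}$ and $P_m=1$. This
proves~\eqref{eq:potential}.

Iterating~\eqref{eq:potential}, we see that $\sigma$, taken at cost $0$, and all
its iterated expansions have total mass at most $V(\sigma)$. Every member of
$\Long$ arises from $SR$, $KR$ or $SRR$ by at least one expansion, or from $KR\,\C$
by any number of expansions. Consequently,
\begin{align*}
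\|\Long\|_{d+1}
&\le 2w(1.2-1)+w^2(1.2\cdot2.1-1)+zw^2\cdot1.2\cdot1.3\\
&=0.425+1.7159375+0.10359375<\tfrac94.
\end{align*}

Now fix a head and a length. The only member of $\Long$ of length less than $3$ is
$KR\,\C$, of mass $zw^2<1$. Any other member of cost at most $d+1$ is an expansion of
some $\pi\in\Prod$ of cost at most $d$. Given $\pi$, the prescribed length
determines the position $j$. If the head is $K$, then $\pi$ is complex and the total
mass is at most
\[ zw\bigl(2w+w^2+\tfrac94\bigr)<1. \]
If the head is $S$, then $\pi$ is $SRR$ or lies in $\Long$. By
Lemma~\ref{lem:mesh}, the total mass is at most
\[ 5z\bigl(w^2+\tfrac94\bigr)=\tfrac{4325}{4352}<1. \]
Thus $H(d+1)$ holds.
\end{proof}

\begin{prop}\label{prop:upper}
For every $n\ge0$ we have $|R_n|<8\cdot17^n$.
\end{prop}

\begin{proof}
A tree of shape $\sigma$ is specified by at most $\ell(\sigma)$ indices, so
$\sum_{\bar\alpha=\sigma}z^{\iota(\alpha)}\le w^{\ell(\sigma)}$. By
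Lemma~\ref{lem:simulation}, the shape of each $\alpha\in R_n$ occurs in $\Prod$ at
a cost $c\le n$ with $z^n\le z^{c+\iota(\alpha)}$. Summing over $\alpha\in R_n$ and
using Lemma~\ref{lem:mass}, we obtain
\[ |R_n|\,z^n\le\|\Prod\|_n\le 2+2w+w^2+\tfrac94<8.\qedhere \]
\end{proof}

\subsection{Lower bound}\label{sec:lower}
An $S$-expansion at an argument $\C$ always exists. We count the productions
obtained from such expansions and from $K$-expansions, using the method of
generating trees~\cite{West}.

\begin{prop}\label{prop:lower}
For every $n\ge0$ we have $|R_n|\ge\frac1{3n+1}\binom{4n}{n}$.
\end{prop}

\begin{proof}
We consider productions $X\alpha_1\ldots\alpha_m$ in which some arguments equal to
$\C$, never the first argument, are \emph{marked}. We start from $SR_0\in R_0$,
with no marks, and allow two kinds of moves.
\begin{enumerate}[(i)]
\item For any $j$, pass to
$K(X\alpha_1\ldots\alpha_{j-1})\,\C\,\alpha_j\ldots\alpha_m$.
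The new $\C$ is marked, and $\alpha_j,\ldots,\alpha_m$ keep their marks.
\item For a marked $\alpha_j$, pass to
$S(X\alpha_1\ldots\alpha_{j-2})\,\C\,\alpha_{j-1}\alpha_{j+1}\ldots\alpha_m$.
The displayed $\C$ is marked, $\alpha_{j-1}$ is unmarked, and
$\alpha_{j+1},\ldots,\alpha_m$ keep their marks.
\end{enumerate}
Both moves are expansions. The resulting tree, even without its marks, determines
the kind of move, its position and the previous tree. Hence distinct sequences of
$n$ moves end in distinct members of $R_n$.

Give a marked argument two tokens and an unmarked argument one. Let $N$ be the total
number of tokens, and let $s_j$ be the number held by $\alpha_j,\ldots,\alpha_m$.
Move (i) at $j$ leaves $s_j+3$ tokens, and move (ii) at $j$ leaves $(s_j-1)+3$.
The available moves therefore leave $4,5,\ldots,N+3$ tokens, each value occurring
once. So the generating functions $D_N(t)$, counting sequences of moves from a tree
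with $N$ tokens, are the unique power series satisfying
\[ D_N=1+t\sum_{s=1}^N D_{s+3}. \]
Let $q$ be the power series with $q=1+tq^4$. Since $q^s-q^{s-1}=tq^{s+3}$, the
solution is $D_N=q^N$. We start with one token, and Lagrange inversion gives
$[t^n]q=\frac1{3n+1}\binom{4n}{n}$.
\end{proof}

\subsection{Growth rate}\label{sec:growth}
Let $c_n$ be the number of complex productions in $R_n$. Thus $c_0=3$, and
$c_n=|R_n|$ for $n\ge1$.

\begin{lemma}\label{lem:super}
For every $n\ge0$ we have $c_{n+4}\ge\sum_{i+j=n}c_ic_j$.
\end{lemma}

\begin{proof}
Since $\C\wedge\beta=\{\beta\}$, the set $\RewritingSet{\C}{R_i}$ consists of all
pairs $(\varphi,\psi)$ such that $\varphi\psi$ is a complex production of $R_i$.
Take complex productions $\varphi\psi\in R_i$ and $\varphi'\psi'\in R_j$ with
$i+j=n$. Starting from $SR_iR_j\in R_n$, expansions at positions $1,3,4,3$ give in
turn
\[ KS\,\C R_iR_j,\qquad S(KS)\varphi\psi R_j,\qquad
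   K\bigl(S(KS)\varphi\psi\bigr)\C R_j,\qquad
   S\bigl(K(S(KS)\varphi\psi)\bigr)\varphi'\psi'. \]
The last tree lies in $R_{n+4}$ and determines both productions. It also determines
$i$ and $j$, because every tree generates some term and the languages
$L_0,L_1,\ldots$ are disjoint.
\end{proof}

\begin{theorem}[Growth]\label{th:growth}
The limit $\lambda=\lim_{n\to\infty}|R_n|^{1/n}$ exists, and
\[ \frac{256}{27}\le\lambda\le17. \]
Moreover, $\sum_n|R_n|\lambda^{-n}<\infty$. In particular $|R_n|=o(\lambda^n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:super}, the sequence $(\log c_{n-4})_{n\ge4}$ is superadditive.
The limit therefore exists by Fekete's lemma. Its bounds follow from
Propositions~\ref{prop:upper} and~\ref{prop:lower} and Stirling's formula.

For $0<t<1/\lambda$, the sum $F(t)=\sum_nc_nt^n$ is finite, and
Lemma~\ref{lem:super} gives $F(t)\ge t^4F(t)^2$. Hence $F(t)\le t^{-4}$. By
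monotone convergence, $F(1/\lambda)\le\lambda^4$.
\end{proof}

\subsection{Left-linear systems}\label{sec:general}
We turn to the grammars $G_n$ of Section~\ref{sec:productions}. The next lemma shows
that they are well defined.

\begin{lemma}\label{lem:weight}
If $\textsc{Test}(p,f)$ outputs $(p_1,\ldots,p_k)$, then the total weight of
$p_1,\ldots,p_k$ is at most the weight of $p$.
\end{lemma}

\begin{proof}
The atoms $\atom{i}{\varepsilon}$ have weight $0$. A word $uj$ in the domain of $p$
introduces at most one atom, of weight $1$. A word $us$ introduces at most one atom,
of weight $h$, in case (T2a). In case (T2b) it introduces atoms of weight $1$ at
distinct non-root positions of $l$, hence fewer than $h$ of them. In every case, the
weight of the word covers the weight of its new atoms.
\end{proof}

\begin{lemma}\label{lem:probe}
A term $x=f(x_1,\ldots,x_k)$ satisfies a probe $p$ of $G_n$ if and only if there is
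a production $p\to f(p_1,\ldots,p_k)$ such that each $x_i$ satisfies $p_i$. There
is at most one such production.
\end{lemma}

\begin{proof}
Call the run of $\textsc{Test}(p,f)$ in which all questions are answered correctly
for $x_1,\ldots,x_k$ the \emph{true run}. By (P1), (P2) and induction over this run,
every atom introduced names a defined term, and every computed $e_u$ denotes
$x\cdot u$. So the true run accepts exactly when $x$ satisfies $p$, and then each
$x_i$ satisfies the $i$th output probe.

Conversely, suppose that $x_1,\ldots,x_k$ satisfy the output probes of some
accepting run. These probes record all answers of the run, so all the answers were
correct. The procedure is deterministic between questions, and hence this run is the
true run.
\end{proof}

\begin{theorem}[Left-linear systems]\label{th:general}
Let $\TRS$ be a finite left-linear term rewriting system. Then $G_n$ is an
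unambiguous regular tree grammar generating $L_n(\TRS)$. It has $2^{O(n)}$
productions, each containing one terminal symbol, and can be computed in time
$2^{O(n)}$. The implied constants depend only on $\TRS$ and its signature.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:probe} and induction over terms, each probe generates exactly the
terms satisfying it, and each of them has one derivation tree. A term in $L_n(\TRS)$
satisfies exactly one initial probe, and any other term satisfies none. Initial
probes have weight $hn$. This gives soundness, completeness and unambiguity.

A probe of weight at most $hn$ is a $(\kappa+1)$-ary tree with at most $hn+1$ nodes,
labelled from a fixed finite set. There are $2^{O(n)}$ such trees. A production is
given by one symbol and at most $\kappa+1$ non-terminals, so there are $2^{O(n)}$
productions.

By the proof of Lemma~\ref{lem:weight}, a run of \textsc{Test} asks at most
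$hn+\kappa$ questions. Thus each pair $(p,f)$ has $2^{O(n)}$ runs. Each of the at
most $hn$ steps of a run enlarges an expression by at most a constant factor. All
runs can therefore be carried out in time $2^{O(n)}$.
\end{proof}

Left-linearity cannot be dropped. For the single rule $f(x,x)\to a$ and a unary
symbol $g$, the term $f(g^i(a),g^j(a))$ is a normal form exactly when $i\ne j$. So
already $L_0(\TRS)$ is not regular.

\subsection{Optimality}\label{sec:optimal}
We return to $S$ and $K$, and adapt the fooling set method~\cite{Birget,GS} to
grammars with arbitrarily large right-hand sides. Put $I=SKK$, $\omega=SII$ and
$\Omega=\omega\omega$. We have $Ia\to_w Ka(Ka)\to_w a$ and
$\omega a\to_w Ia(Ia)$. These steps, like all steps displayed below, contract a
head redex. They therefore remain normal-order steps when further arguments are
appended. In particular, head reduction leads from $(I^i\omega)(I^j\omega)$ to
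$(I^{j+1}\omega)(I^{j+1}\omega)$, where $I^i$ denotes $i$-fold application of $I$.
Hence no term $\Omega y_1\ldots y_k$ normalizes.

\begin{theorem}[Optimality]\label{th:optimal}
Let $\rho=1.3247\ldots$ be the real root of $\rho^5=\rho^4+1$. Every regular tree
grammar generating $L_n$ has at least $\rho^{n-4}/(n+1)^2$ productions.
Consequently, the least number of productions of a grammar for $L_n$ is
$2^{\Theta(n)}$, whether or not unambiguity is required.
\end{theorem}

\begin{proof}
For binary words $u$, define terms $x_u$ by
\[ x_\varepsilon=K,\qquad x_{0u}=Kx_u,\qquad x_{1u}=SI(Kx_u). \]
Then $x_{0u}\,a\to_w x_u$, and
\[ x_{1u}\,a\,b\to_w Ia(Kx_ua)b\to_w Ka(Ka)(Kx_ua)b\to_w a(Kx_ua)b. \]
If $a=K$, two more steps give $x_u$. If $a=\Omega$, the term does not normalize.
Thus a letter $0$ discards one argument in one step. A letter $1$ consumes two
arguments in five steps, provided that the first of them is $K$.

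Let $A_u$ be the list of arguments obtained from $u$ by replacing each $0$ with
$\Omega$, and each $1$ with the two entries $K,\Omega$. Let $U$ be the set of words
with $k$ ones and $n-5k$ zeros, for some fixed $k$. For $u\in U$, the list $A_u$
has length $m=n-3k$. We claim that for $u,v\in U$,
\begin{equation}\label{eq:fooling}
x_uA_v\in L_n\iff u=v.
\end{equation}
Indeed, $x_uA_u$ reduces to $K$ in $(n-5k)+5k=n$ steps. If $u\ne v$, the positions
of $K$ in $A_u$ and in $A_v$ form distinct sets of size $k$. Take the first position
at which $A_u$ has $K$ and $A_v$ has $\Omega$. When the reduction of $x_uA_v$
reaches it, $\Omega$ moves to the head. This proves~\eqref{eq:fooling}.

Take a grammar for $L_n$, and fix a derivation of $x_uA_u$ for each $u\in U$. The
root of $x_u$ lies at depth $m$ on the leftmost branch. It is created by some
production, and lies on the leftmost branch of its right-hand side, at some depth
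$e\le m$. Suppose that $u$ and $v$ give the same production and the same $e$. The
subtree of the right-hand side at this node derives both $x_u$ and $x_v$.
Substituting one subderivation for the other yields a derivation of $x_uA_v$, so
$u=v$ by~\eqref{eq:fooling}. The grammar thus has at least $|U|/(n+1)$ productions.

It remains to choose $k$. Let $a_n$ be the sum of $|U|$ over all $k$. Then
$a_0=\dots=a_4=1$ and $a_n=a_{n-1}+a_{n-5}$, so $a_n\ge\rho^{n-4}$. Hence some $k$
gives $|U|\ge\rho^{n-4}/(n+1)$. The matching upper bound follows from
Proposition~\ref{prop:upper}, or from Theorem~\ref{th:general}.
\end{proof}

\subsection{Other applications}\label{sec:applications}
In~\cite{B17}, membership in $L_n$ is tested by a bottom-up tree automaton built
from $R_n$. If the automaton is to be deterministic, a second exponential is both
sufficient and necessary.

\begin{cor}
The minimal complete deterministic bottom-up tree automaton for $L_n$ has
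$2^{2^{\Theta(n)}}$ states.
\end{cor}

\begin{proof}
The grammar $G_n$ can be read as a non-deterministic automaton with $2^{O(n)}$
states. The subset construction gives the upper bound.

For the lower bound we use the standard pairing $[x,y]=S(SI(Kx))(Ky)$. The term
$[x,y]\,a$ reduces to $a(Kxa)(Kya)$ in four steps. So it reduces to $x$ in six steps
if $a=K$, and to $y$ in seven steps if $a=SK$.

Let $d=\lfloor n/7\rfloor$. For each map $F\colon\{K,SK\}^d\to\{K,\Omega\}$, nested
pairs give a term $y_F$ such that $y_F\,a_1\ldots a_d$ reduces to
$F(a_1,\ldots,a_d)$. This takes $k\le n$ steps, where $k$ depends only on
$a_1,\ldots,a_d$. Wrap this term $n-k$ times in the context $K(\cdot)K$. The result
lies in $L_n$ if and only if $F(a_1,\ldots,a_d)=K$. Any two of the $2^{2^d}$ terms
$y_F$ are therefore separated by a context, and must receive different states.
\end{proof}

\section{Conclusion}
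We have shown that Bendkowski's grammars grow exponentially, that every regular tree
grammar for $L_n$ has exponential size, and that exponential size suffices for all
finite left-linear rewriting systems. The order $2^{\Theta(n)}$ is thus exact.

We have not determined the bases of these exponentials. The constant $\lambda$ lies
between $9.48$ and $17$; for comparison, the computed values give
$|R_6|/|R_5|\approx9.56$. We do not know whether $\lambda$ is algebraic, or even
computable. For the smallest grammar generating $L_n$, the number of productions
lies between $\rho^{n-o(n)}$ and $O(\lambda^n)$, and its precise exponential rate
remains open.

\end{document}
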